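# Vanishing theorems on arbitrary compactifications of arrangement complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that, over any field, logarithmic forms on the wonderful variety of a hyperplane arrangement have no higher cohomology, and that their global sections form the Orlik–Solomon algebra. We extend this theorem to every compactification of the arrangement complement, over a field or a valuation ring of finite rank. It holds verbatim for normal crossings compactifications and for semistable degenerations. On an arbitrarily singular compactification it holds in cohomological degrees $0$ and $1$, and every class of higher degree is killed by a blow-up in the boundary. The blow-up cannot be omitted in degree $2$.

## 1. Introduction

Let $K$ be a field, put $E=\{0,\dots,n\}$, and let $L\subseteq K^E$ be a linear subspace on which no coordinate $x_i$ vanishes identically. This paper concerns logarithmic forms on compactifications of the arrangement complement
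$$\mathbb PL^\circ=\mathbb PL\setminus\{x_0\cdots x_n=0\}.$$

**1.1.** Over $\mathbb C$, the work of Brieskorn and Orlik–Solomon identifies the cohomology of $\mathbb PL^\circ$ with the reduced Orlik–Solomon algebra $\overline{\mathrm{OS}}{}^\bullet(L)$, through the map
$$\nu\colon \mathbf e_i-\mathbf e_j\longmapsto d\log(x_i/x_j);$$
see [Bri73, OT92]. By Hodge theory, as in [ESV92], every normal crossings compactification $(X,D)$ then satisfies
$$H^0(X,\Omega^p_X(\log D))=\overline{\mathrm{OS}}{}^p(L)\otimes K,\qquad H^q(X,\Omega^p_X(\log D))=0\quad(q>0).\tag{Van}$$

Liu [Liu25, Theorem A] proved (Van) over any field when $X$ is the wonderful variety. In [Liu25, §4.3] this is extended to compactifications linked to the wonderful variety by blow-ups and blow-downs of strata. That paper names the lack of resolution of singularities as the obstacle to going further.

We treat all compactifications, and we also allow them to degenerate. Fix a valuation ring $R$ with fraction field $K$, such that $K=R[1/\varpi]$ for some $\varpi\in R$. Any valuation ring of finite rank will do, in equal or mixed characteristic. The case of a field is $R=K$ and $\varpi=1$.

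A *compactification* of a $K$-variety $U$ is a proper $R$-scheme $X$ containing $U$ as a schematically dense open subscheme. Its boundary is $D=X\setminus U$. An *admissible blow-up* is the blow-up of a finite type ideal that is trivial on $U$. Call a $p$-form on $U$ *logarithmic* if, on some admissible blow-up, it is locally a sum of terms
$$a\,d\log u_1\wedge\dots\wedge d\log u_p,$$
with $a$ regular and the $u_i$ invertible off the boundary. Imposing this condition locally on $X$ defines a sheaf $\Omega^p_X(\log D)$.

We shall see that this is the usual bundle of relative logarithmic forms when $(X,D)$ is *plurinodal*. This class, defined in §2.3, contains all normal crossings pairs over a field and all semistable pairs over $R$.

**Theorem A.** *Let $X$ be any compactification of $\mathbb PL^\circ$ over $R$, with boundary $D$.*

*(i) The map $\nu\colon\overline{\mathrm{OS}}{}^\bullet(L)\otimes R\to H^0(X,\Omega^\bullet_X(\log D))$ is an isomorphism of graded algebras, and $H^1(X,\Omega^p_X(\log D))=0$ for all $p$.*

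*(ii) For $q\ge2$, every class in $H^q(X,\Omega^p_X(\log D))$ vanishes on some admissible blow-up of $X$.*

*(iii) If $(X,D)$ is plurinodal, then $H^q(X,\Omega^p_X(\log D))=0$ for all $p$ and all $q>0$, and $\nu$ induces an isomorphism of algebras*
$$\overline{\mathrm{OS}}{}^\bullet(L)\otimes R\simeq\mathbb H^\bullet(X,\Omega^\bullet_X(\log D)).$$
*In this case, the vanishing and both isomorphisms persist after base change to any $R$-algebra. In particular, they hold on the special fibre.*

No projectivity is assumed, and the arrangement may have bad reduction. Example 4.6 shows that the blow-up in (ii) is necessary, already for a normal surface. The closest earlier results are the following.

1. Annala–Hoyois–Iwasa [AHI24] and Annala–Pstrągowski [AP25] showed by motivic methods that logarithmic cohomology of a smooth *projective* simple normal crossings pair depends only on its interior; see also [Par26]. Together with Liu's theorem, this gives (iii) for such pairs over a field. These results do not address singular compactifications or singular special fibres.
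2. Česnavičius–Koshikawa [ČK19] compared the logarithmic de Rham lattices of semistable models of a proper $p$-adic variety, under a torsion-freeness hypothesis. In Theorem A the boundary has horizontal components, and freeness is part of the conclusion.
3. For the wonderful variety of the arrangement of all rational hyperplanes over a finite field, the vanishing goes back to Große-Klönne [GK05].

Our proof uses neither these results nor Liu's theorem.

**1.2.** Theorem A rests on a local statement, which requires no properness.

**Theorem B.** *Let $(X,D)$ be a plurinodal pair over $R$. Then $\Omega^p_X(\log D)$ is the usual locally free sheaf of logarithmic $p$-forms. For all $p$ and $q$, the map*
$$H^q(X,\Omega^p_X(\log D))\longrightarrow\varinjlim_{X'}H^q(X',\Omega^p_{X'}(\log D'))$$
*is an isomorphism, where $X'$ runs over all admissible blow-ups of $X$.*

Invariance under blow-ups of smooth centres having normal crossings with the boundary is known, even with a modulus [KM23, Koi23]. For $p=0$, Chatzistamatiou–Rülling [CR11] treated proper birational morphisms between smooth varieties. In Theorem B the centres are arbitrary, and $X'$ is not known to admit a resolution.

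We compute the colimit on a Riemann–Zariski space, where the relevant sheaf is a torsion-free version of the logarithmic differentials of [GR03, §6.4] and [Hüb20]. We then fibre in curves. This method comes from van der Put's treatment of bounded functions on a rigid polydisc [Put82]; see also [Bar82]. For differential forms, the main additional input is an integrality property of traces.

Section 2 fixes the definitions. Section 3 proves Theorem B, and Section 4 deduces Theorem A.

## 2. Preliminaries

### 2.1. Riemann–Zariski spaces

A *pair* $(X,D)$ consists of a quasi-compact separated $R$-scheme $X$ and a closed subset $D$. We require the *interior* $U=X\setminus D$ to be quasi-compact, schematically dense, and a $K$-scheme. Put
$$\mathcal Z=\mathcal Z(X,D)=\varprojlim X',$$
the limit of the admissible blow-ups as locally ringed spaces. Write $\mathcal O^+$ for its structure sheaf, and $\pi\colon\mathcal Z\to X$ and $j\colon U\to\mathcal Z$ for the natural maps.

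We use the following standard facts; see [Tem11], [FK18, Chapter 0, §8.7] and [Stacks, Tags 0A37, 081T].

**Fact 2.1.**

(i) The space $\mathcal Z$ is spectral. Cohomology of spectral spaces commutes with filtered colimits of sheaves and with cofiltered limits along spectral maps.

(ii) Admissible blow-ups are cofinal among proper morphisms of pairs $Y\to X$ that are isomorphisms on interiors. In particular, all compactifications of $U$ have the same space $\mathcal Z$. The formation of $\mathcal Z$ commutes with restriction to quasi-compact open subsets of $X$.

(iii) Let $A^+$ be a local ring of $\mathcal Z$, and let $f\in A^+$ be an equation of the boundary. Then $A=A^+[1/f]$ is local, and its maximal ideal $\mathfrak m$ lies in $A^+$. The quotient $V=A^+/\mathfrak m$ is a valuation ring of $F=A/\mathfrak m$. If $f$ is not a unit of $A^+$, then $\mathfrak m=\bigcap_kf^kA^+$.

We call $(F,V)$ the *valued residue field* of the point.

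### 2.2. Logarithmic forms

Differentials of $K$-algebras are taken over $K$. A *valued field* $(F,V)$ always satisfies $F\supseteq K$ and $V\supseteq R$.

For a $K$-algebra $A$ with an $R$-subalgebra $A^+$, let $\Lambda^p(A,A^+)\subseteq\Omega^p_A$ be the $A^+$-span of the *symbols*
$$d\log u_1\wedge\dots\wedge d\log u_p,\qquad u_i\in A^\times.$$
For a valued field write $\Lambda^p_V=\Lambda^p(F,V)$. This is a flat $V$-module, and $dV\subseteq\Lambda^1_V$. We often use the identity
$$d\log u=\sum_i\frac{u_i}{u}\,d\log u_i\qquad\text{when } u=\sum_iu_i.\tag{2.1}$$

Let $\Lambda^p\subseteq j_*\Omega^p_U$ be the $\mathcal O^+$-submodule generated by symbols of local sections of $j_*\mathcal O_U^\times$. Its stalks are the modules $\Lambda^p(A,A^+)$. By quasi-compactness, the sheaf of §1.1 is
$$\Omega^p_X(\log D)=\pi_*\Lambda^p .$$
Every quasi-compact open subset of $\mathcal Z$ comes from some $X'$. Fact 2.1(i) therefore gives
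$$H^q(\mathcal Z,\Lambda^p)=\varinjlim_{X'}H^q(X',\Omega^p_{X'}(\log D')).\tag{2.2}$$

**Lemma 2.2.** *In the situation of Fact 2.1(iii), the module $\Lambda^p(A,A^+)$ is the preimage of $\Lambda^p_V$ under $\Omega^p_A\to\Omega^p_F$. Hence the stalk of $j_*\Omega^p_U/\Lambda^p$ is $\Omega^p_F/\Lambda^p_V$.*

*Proof.* The module $\Lambda^p(A,A^+)$ maps onto $\Lambda^p_V$. It remains to show that it contains the kernel $\mathfrak m\Omega^p_A+d\mathfrak m\wedge\Omega^{p-1}_A$.

Since $A$ is local, symbols span $\Omega^p_A$ over $A$. As $\mathfrak m\subseteq A^+$, this deals with the first summand. For the second, take $a\in A$ and $m\in\mathfrak m$, and write
$$a\,dm=(1+am)\,d\log(1+am)-m\,da.\qquad\square$$

**Lemma 2.3.** *Let $(F,V)\subseteq(F',V')$ be valued fields.*

*(i) If $V'$ is a local ring of an étale $V$-algebra, then $\Lambda^p_{V'}=V'\otimes_V\Lambda^p_V$.*

*(ii) The same holds if $V$ is strictly henselian and $F'/F$ is finite and tamely ramified.*

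*(iii) If $F'=F(t)$ and $V'$ is the Gauss valuation ring of a localisation of $V$, then*
$$\Lambda^p_{V'}=V'\otimes_V\bigl(\Lambda^p_V\oplus d\log t\wedge\Lambda^{p-1}_V\bigr).$$

*Proof.* In each case the right side injects into $\Omega^p_{F'}$ by flatness. So it suffices to prove surjectivity for $p=1$.

In (i) we have $F'^\times=F^\times V'^\times$ [Stacks, Section 0ASF], and $\Omega^1_{V'/R}=V'\otimes\Omega^1_{V/R}$. The claim follows.

In (ii), $F'$ has an $F$-basis of elements $e_i$ whose values lie in distinct cosets of the value group of $F$, with $e_i^m\in F$ for some integer $m$ invertible in $V$ [EP05, §5.3]. If $u=\sum c_ie_i\ne0$, then each $c_ie_i/u$ lies in $V'$. Apply (2.1).

In (iii), apply (2.1) to the expansion of a polynomial into monomials. $\square$

### 2.3. Plurinodal pairs

**Definition 2.4.** Consider pairs of finite type over $R$ whose boundary is locally cut out by one equation. The *plurinodal* pairs form the smallest class of these with the following properties.

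- **(P1)** The pair $(\mathbb A^s_R,\{\varpi y_1\cdots y_s=0\})$ is plurinodal for every $s\ge0$.
- **(P2)** Let $(X,D)$ be plurinodal, and let $a\in\Gamma(X,\mathcal O_X)$ be invertible on the interior. Then $\{xy=a\}\subseteq\mathbb A^2_X$, with the preimage of $D$, is plurinodal.
- **(P3)** Being plurinodal is local in the smooth topology. That is, it passes from $(X,D)$ to $(Y,g^{-1}D)$ for smooth $g\colon Y\to X$, and it descends along smooth covers.

A *semistable pair* is one that is étale locally smooth over
$$\operatorname{Spec}R[y_1,\dots,y_s,z_0,\dots,z_m]/(z_0\cdots z_m-a),\qquad 0\ne a\in R,$$
with boundary $\varpi y_1\cdots y_s=0$. Such pairs are plurinodal, by repeated use of (P2). For $R=K$ they are the normal crossings pairs.

The operation $(X,D)\mapsto(X\times\mathbb A^1,\ D\times\mathbb A^1\cup X\times0)$ preserves plurinodal pairs. Indeed, it preserves the pairs in (P1) and commutes with the constructions in (P2) and (P3).

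## 3. Vanishing results *via* fibrations in curves

The proof of Theorem B has three steps.

1. Traces along separable extensions of valued fields preserve logarithmic forms (§3.1).
2. On the projective line over a valuation ring, forms with poles at all separable points are globally generated, hence acyclic. Traces supply forms with prescribed residues, which lets us remove the unwanted poles (§3.2).
3. The quotient sheaf in Lemma 2.2 sees only valued residue fields. Step 2 therefore applies to a family of curves over any base, and we can induct (§3.3).

### 3.1. Traces

For a finite étale $F$-algebra $F'$ we have $\Omega^p_{F'}=F'\otimes_F\Omega^p_F$. The trace of $F'/F$ thus induces a map $\operatorname{Tr}\colon\Omega^p_{F'}\to\Omega^p_F$.

**Proposition 3.1.** *Let $(F,V)$ be a valued field. Suppose that $\alpha\in\Omega^p_{F'}$ lies in $\Lambda^p_{V'}$ for every extension $V'$ of $V$ to a factor of $F'$. Then $\operatorname{Tr}\alpha\in\Lambda^p_V$.*

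*Proof.* We first reduce to $1$-forms, following the method of Bass and Tate for Milnor $K$-theory [BT73].

Let $(F^t,V^t)$ be the maximal tamely ramified extension of a strict henselisation of $(F,V)$. By Lemma 2.3 and faithful flatness, $\Lambda^p_{V^t}\cap\Omega^p_F=\Lambda^p_V$. Traces and the hypothesis on $\alpha$ are compatible with base change to $F^t$.

In residue characteristic $0$ the field $F^t$ is separably closed, and we are done. In residue characteristic $\ell>0$, we may assume that $V$ is henselian and that the absolute Galois group of $F$ is a pro-$\ell$ group [EP05, §5.3]. By transitivity of traces, we may also assume that $F'=F(\theta)$ is a field of degree $\ell$. Its valuation ring $V'$ is integral over $V$.

Every polynomial of degree less than $\ell$ splits over $F$. Hence $F'^\times$ is generated by $F^\times$ and the elements $\theta-c$ with $c\in F$. Among finitely many elements $\theta-c_i$, choose one, say $b=\theta-c$, that is divisible by all the others. Applying (2.1) to $\theta-c_i=b+(c-c_i)$ gives
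$$d\log(\theta-c_i)\in V'\,d\log b+V'\Lambda^1_V.$$
Thus $\alpha$ is a sum of forms $a\beta$ and $a\,d\log b\wedge\gamma$, with $a\in V'$, $\beta\in\Lambda^p_V$ and $\gamma\in\Lambda^{p-1}_V$. Since $\operatorname{Tr}a\in V$, it remains to prove that $\operatorname{Tr}(a\,d\log b)\in\Lambda^1_V$.

Choose a basis of a finite free $V$-lattice in $F'$ that is stable under $a$. Multiplication by $a$ and by $b$ are given by commuting matrices $\mathsf A\in M_\ell(V)$ and $\mathsf B\in GL_\ell(F)$. In this basis, the derivation $F'\to F'\otimes\Omega^1_F$ has the form $d+\mathsf N$ for a matrix $\mathsf N$ of $1$-forms. Multiplication by $db$ is then $d\mathsf B+[\mathsf N,\mathsf B]$. The commutator contributes nothing to the trace against $\mathsf A\mathsf B^{-1}$, so
$$\operatorname{Tr}(a\,d\log b)=\operatorname{tr}(\mathsf A\mathsf B^{-1}d\mathsf B).$$

Write $\mathsf B=G\Delta H$ in Smith normal form, with $G,H\in GL_\ell(V)$ and $\Delta$ diagonal. Using $\mathsf A\mathsf B=\mathsf B\mathsf A$ again, the right side becomes
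$$\operatorname{tr}(\mathsf A\,dG\,G^{-1})+\operatorname{tr}(H\mathsf AH^{-1}\Delta^{-1}d\Delta)+\operatorname{tr}(\mathsf AH^{-1}dH).$$
Each term lies in $\Lambda^1_V$. $\square$

### 3.2. Logarithmic forms on the projective line

In this subsection $(F,V)$ is a valued field with $F=V[1/f]$ for some $f\in V$, and $\mathcal Z$ is the Riemann–Zariski space of $(\mathbb P^1_V,\{f=0\})$. It is the limit of the flat projective $V$-models of $\mathbb P^1_F$. Its points are the valuation rings $O$ of $F(t)$ containing $V$.

For each $O$, the ring $O[1/f]$ is either $F(t)$ or the local ring $\mathcal O_\xi$ of a closed point $\xi\in\mathbb P^1_F$. The points belonging to a given $\xi$ form a closed subspace $\mathcal Z_\xi$. The map $O\mapsto O/\mathfrak m_\xi$ identifies $\mathcal Z_\xi$ with the spectrum of the integral closure of $V$ in $F(\xi)$. Let $\Lambda^p_\xi$ be the quasi-coherent sheaf on this affine scheme generated by the symbols in $\Omega^p_{F(\xi)}$.

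Removing a finite set $\Sigma$ of closed points from the interior $\mathbb P^1_F$ does not change $\mathcal Z$. Write $\Lambda^p(\Sigma)$ for the resulting sheaf of logarithmic forms. For infinite $\Sigma$, take the union over finite subsets. This is a subsheaf of the constant sheaf $\Omega^p_{F(t)}$, with stalks
$$\Lambda^p(\Sigma)_O=\begin{cases}\Lambda^p(\mathcal O_\xi,O)&\text{if }O\in\mathcal Z_\xi\text{ with }\xi\notin\Sigma,\\ \Lambda^p(F(t),O)&\text{otherwise.}\end{cases}$$

Let $\Sigma_s$ be the set of closed points that are separable over $F$. For $\Sigma\subseteq\Sigma'\subseteq\Sigma_s$, residues give an exact sequence
$$0\to\Lambda^p(\Sigma)\to\Lambda^p(\Sigma')\to\bigoplus_{\xi\in\Sigma'\setminus\Sigma}\Lambda^{p-1}_\xi\to0.\tag{3.1}$$

To check this at $O\in\mathcal Z_\xi$, let $\tau$ be a uniformiser of $\mathcal O_\xi$. By separability, $d\tau$ is part of a basis of $\Omega^1_{\mathcal O_\xi}$, so the residue is defined. We have
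$$\Lambda^p(F(t),O)=\Lambda^p(\mathcal O_\xi,O)+d\log\tau\wedge\Lambda^{p-1}(\mathcal O_\xi,O),$$
and the residue of $d\log\tau\wedge\beta$ is $\beta|_\xi$. This gives surjectivity. If $\beta|_\xi=0$, then $\beta=\tau\beta_1+d\tau\wedge\beta_2$ for regular forms $\beta_i$. In that case $d\log\tau\wedge\beta=d\tau\wedge\beta_1$ lies in $\Lambda^p(\mathcal O_\xi,O)$ by Lemma 2.2.

**Lemma 3.2.** *We have $H^1(\mathcal Z,\mathcal O^+)=0$.*

*Proof.* Suppose first that $F$ is algebraically closed. By the stable modification theorem [Tem10], every flat projective $V$-model of a smooth curve is dominated by one with reduced nodal fibres. For $\mathbb P^1_F$ these fibres are connected of arithmetic genus $0$. Such a model therefore has $H^1(\mathcal O)=0$, and we pass to the limit.

In general, extend $V$ to a valuation ring $\overline V$ of an algebraic closure $\overline F$. The corresponding map $\overline{\mathcal Z}\to\mathcal Z$ is surjective, since extensions of a valuation to $\overline F$ are conjugate.

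Let $\mathcal P$ be an $\mathcal O^+$-torsor on $\mathcal Z$. It is trivial on $\mathbb P^1_F$, and also along the section $\infty\colon\operatorname{Spec}V\to\mathcal Z$. Choose a section $s$ over $\mathbb P^1_F$. After adding a constant, we may assume that $s(\infty)$ extends over $\operatorname{Spec}V$.

The pullback of $\mathcal P$ to $\overline{\mathcal Z}$ is trivial. In a trivialisation, $s$ becomes a constant in $\overline F$, and its value at $\infty$ shows that this constant lies in $\overline V$. So $s$ extends over $\overline{\mathcal Z}$. A rational function lies in $O$ as soon as it lies in a valuation ring of $\overline F(t)$ over $O$. Hence $s$ extends over $\mathcal Z$. $\square$

**Lemma 3.3.** *We have $H^q(\mathcal Z,\Lambda^p(\Sigma_s))=0$ for $q>0$.*

*Proof.* We claim that $\Lambda^1(\Sigma_s)$ is generated by the global sections $d\log P$, where $P\in F[t]$ is a nonzero separable polynomial, possibly constant.

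The stalk at $O$ is generated by these sections and by forms $d\log P$, where $P$ is irreducible, inseparable, and satisfies $t/P\in O[1/f]$. For such a $P$, choose a power $\epsilon$ of $f$ with $\epsilon t/P\in O$. The polynomial $P+\epsilon t$ has derivative $\epsilon$, so it is separable. Applying (2.1) to $P=(P+\epsilon t)-\epsilon t$ proves the claim.

Consequently $\Lambda^p(\Sigma_s)$ is generated by a set $S$ of global sections. On a flat projective model $Y$, let $\mathcal F_Y$ be the image of $\mathcal O_Y^{\oplus S}$ in the constant sheaf $\Omega^p_{F(t)}$. These sheaves are quasi-coherent, and their colimit on $\mathcal Z$ is $\Lambda^p(\Sigma_s)$.

Since $Y$ is projective over a local ring and has one-dimensional closed fibre, it is covered by two affine open sets. Thus $H^q(Y,\mathcal F_Y)=0$ for $q\ge2$, and $H^1(Y,\mathcal O_Y)^{\oplus S}\to H^1(Y,\mathcal F_Y)$ is surjective. Pass to the colimit and apply Lemma 3.2. $\square$

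Put $M^p=\Lambda^p_V\oplus d\log t\wedge\Lambda^{p-1}_V$.

**Proposition 3.4.** *The complex $R\Gamma(\mathcal Z,\Lambda^p(\{0,\infty\}))$ is $M^p$, placed in degree $0$.*

*Proof.* A global section is a form on $\mathbb P^1_F$ with at most logarithmic poles at $0$ and $\infty$. It therefore equals $\alpha+d\log t\wedge\beta$, with $\alpha$ and $\beta$ forms of $F$. The residue at $0$ shows that $\beta\in\Lambda^{p-1}_V$, and restriction to $t=1$ shows that $\alpha\in\Lambda^p_V$. This computes $H^0$.

For the higher cohomology, use (3.1) with $\Sigma=\{0,\infty\}$ and $\Sigma'=\Sigma_s$. Its last two terms have no higher cohomology. So it suffices to prove that the residue map is surjective on global sections.

Let $\xi\ne0,\infty$ be separable. Put $F'=F(\xi)$, and let $\theta\in F'$ be the value of $t$. Given $\alpha\in H^0(\Lambda^{p-1}_\xi)$, set
$$\omega=\operatorname{Tr}_{F'(t)/F(t)}\bigl(d\log(t-\theta)\wedge\alpha\bigr).$$
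Over a separable closure this is $\sum_\sigma d\log(t-\sigma\theta)\wedge\sigma\alpha$. Hence $\omega$ is regular away from $\xi$ and $\infty$, and has residue $\alpha$ at $\xi$.

By Proposition 3.1, $\omega$ lies in $\Lambda^p(F(t),O)$ for every $O\in\mathcal Z$. At a closed point $\xi'\ne\xi,\infty$, its restriction is
$$\operatorname{Tr}_{F'\otimes F(\xi')/F(\xi')}\bigl(d\log(t(\xi')-\theta)\wedge\alpha\bigr).$$
By Proposition 3.1 again, this lies in $\Lambda^p_{V'}$ for every valuation ring $V'\supseteq V$ of $F(\xi')$. Lemma 2.2 now shows that $\omega$ is a global section of $\Lambda^p(\{\xi,\infty\})$. It is the required lift of $\alpha$. $\square$

This global computation implies a local one.

**Proposition 3.5.** *Let $0\ne a\in V$, and let $Y=\{xy=az^2\}\subseteq\mathbb P^2_V$, viewed as a model of $\mathbb P^1_F$ through $t=x/z$. For $\pi\colon\mathcal Z\to Y$, the natural map*
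$$M^p\otimes_V\mathcal O_Y\longrightarrow R\pi_*\Lambda^p(\{0,\infty\})$$
*is an isomorphism.*

*Proof.* Let $\mathcal C$ be the cone. Its cohomology sheaves are quasi-coherent, by (3.1) and the colimit description in Lemma 3.3. Since $M^p$ is flat and $R\Gamma(Y,\mathcal O_Y)=V$, Proposition 3.4 gives $R\Gamma(Y,\mathcal C)=0$.

Let $\zeta$ be a generic point of a fibre of $Y\to\operatorname{Spec}V$. Then $\mathcal O_{Y,\zeta}$ is the Gauss valuation ring of a localisation of $V$, in the coordinate $t$ or $a/t$. So $\pi$ is an isomorphism over $\operatorname{Spec}\mathcal O_{Y,\zeta}$. Both coordinates define the same module $M^p$, and Lemma 2.3(iii) gives $\mathcal C_\zeta=0$.

It follows that every finite type quasi-coherent subsheaf of $\mathcal H^i(\mathcal C)$ has support proper and quasi-finite over $V$. This support is affine. Hence $\mathcal H^i(\mathcal C)$ has no higher cohomology, and it vanishes if it has no global sections. Since $R\Gamma(Y,\mathcal C)=0$, we conclude that $\mathcal C=0$. $\square$

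### 3.3. Base change and induction

Consider a pair $(\operatorname{Spec}B,\{f=0\})$. For a $B$-algebra $B'$ without $f$-torsion, put
$$\mathcal Z(B')=\mathcal Z(\operatorname{Spec}B',\{f=0\}),\qquad \mathbf L^p(B')=R\Gamma(\mathcal Z(B'),\Lambda^p).$$

**Proposition 3.6.** *Let $C$ be one of the following flat $B$-algebras:*

*(a) an étale $B$-algebra;*

*(b) $B[t]$, with $\eta=dt$;*

*(c) $B[x,y]/(xy-a)$, where $a\in B$ is invertible in $B[1/f]$, with $\eta=d\log x$.*

*Then the natural map*
$$\bigl(\mathbf L^p(B)\oplus\eta\wedge\mathbf L^{p-1}(B)\bigr)\otimes_BC\longrightarrow\mathbf L^p(C)\tag{3.2}$$
*is an isomorphism. In case (a) the second summand is omitted.*

*Proof.* **The case where $B=V$ is a valuation ring with fraction field $V[1/f]$.** In (a), the local rings of $C$ are valuation rings. Thus $\mathcal Z(C)=\operatorname{Spec}C$, and Lemma 2.3(i) applies. Case (c) is Proposition 3.5 on the chart $z\ne0$.

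For (b), take $a=1$ in Proposition 3.5, so that $Y\simeq\mathbb P^1_V$, and restrict to $\mathbb A^1_V$. By (3.1), $\mathbf L^p(V[t])$ is the fibre of the residue map $M^p\otimes V[t]\to\Lambda^{p-1}_V$ at $t=0$. This map is surjective, and its kernel is the left side of (3.2).

**The case where $B=A^+$ is as in Fact 2.1(iii).** We may assume that $f$ is not a unit. Put
$$\mathbf Q^p(B')=R\Gamma(\mathcal Z(B'),\,j_*\Omega^p/\Lambda^p).$$
The interior is affine over each admissible blow-up, so there is an exact triangle
$$\mathbf L^p(B')\to\Omega^p_{B'[1/f]}\to\mathbf Q^p(B').$$
The analogue of (3.2) for the middle term is an isomorphism. Hence (3.2) is an isomorphism if and only if its analogue for $\mathbf Q$ is one. We show that this analogue is unchanged when $A^+$ is replaced by $V=A^+/\mathfrak m$.

For the source, this follows from Lemma 2.2 and the equality $\mathcal Z(A^+)=\operatorname{Spec}A^+$.

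For the target, note that $\mathfrak m=f\mathfrak m$. Finitely generated ideals of $C$ containing a power of $f$ therefore correspond to such ideals of $C/\mathfrak mC$. If $C'$ is a $C$-algebra without $f$-torsion, then $C'/\mathfrak mC'$ has no $f$-torsion either. So the admissible blow-ups of $\operatorname{Spec}C/\mathfrak mC$ are exactly the reductions modulo $\mathfrak m$ of those of $\operatorname{Spec}C$.

Thus $\mathcal Z(C/\mathfrak mC)$ is a closed subspace of $\mathcal Z(C)$ containing the whole boundary. At a boundary point the two local rings are $O/\mathfrak mO$ and $O$. They have the same valued residue field, because $\mathfrak mO\subseteq\bigcap_k f^kO$. The sheaves $j_*\Omega^p/\Lambda^p$ are supported on the boundary, so they agree by Lemma 2.2. We are reduced to the first case.

**The general case.** Let $h\colon\mathcal Z(C)\to\mathcal Z(B)$ be the natural map, and let $z\in\mathcal Z(B)$ have local ring $A^+$.

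A basis of neighbourhoods of $z$ is given by the spaces $\mathcal Z(B')$, where $\operatorname{Spec}B'$ is an affine neighbourhood of the image of $z$ in an admissible blow-up. By flatness, the preimage of $\mathcal Z(B')$ is $\mathcal Z(C\otimes_BB')$. The rings $B'$ have colimit $A^+$, and finitely generated ideals descend along filtered colimits. So these preimages have limit $\mathcal Z(C\otimes_BA^+)$, and
$$(Rh_*\Lambda^p)_z=\mathbf L^p(C\otimes_BA^+).$$
The second case now gives
$$Rh_*\Lambda^p\simeq(\Lambda^p\oplus\eta\wedge\Lambda^{p-1})\otimes_BC.$$
Take cohomology on $\mathcal Z(B)$. This commutes with $-\otimes_BC$, because the flat module $C$ is a filtered colimit of finite free modules. $\square$

*Proof of Theorem B.* Call a pair *good* if the following hold:

- $R^q\pi_*\Lambda^p=0$ for all $p$ and all $q>0$;
- $\pi_*\Lambda^1$ is locally free of finite rank, and $\pi_*\Lambda^\bullet$ is its exterior algebra over $\mathcal O_X$.

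By Proposition 3.6(a), the sheaves $R^q\pi_*\Lambda^p$ are quasi-coherent and commute with étale base change. A smooth morphism $g\colon Y\to X$ is locally étale over some $\mathbb A^m_X$. Cases (a) and (b) therefore give, locally on $Y$,
$$R^q\pi_*\Lambda^\bullet_Y\simeq g^*R^q\pi_*\Lambda^\bullet_X\otimes\textstyle\bigwedge^\bullet\langle dt_1,\dots,dt_m\rangle.\tag{3.3}$$
By faithful flatness, good pairs satisfy (P3). By case (c), they satisfy (P2).

The pair in (P1) is clearly good for $s=0$. For $s=1$ it is good by Proposition 3.5 with $V=R$ and $a=1$. The case $s+1$ follows from the case $s\ge1$ by adjoining a node $xy=y_s$. Hence every plurinodal pair is good.

The bases produced by these steps consist of the forms $d\log y_i$, one form $d\log x$ for each node, and the forms $dt_i$. So $\pi_*\Lambda^p$ is the usual sheaf of logarithmic forms. The Leray spectral sequence and (2.2) complete the proof. $\square$

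## 4. Compactifications and Orlik–Solomon algebras

By Fact 2.1(ii), the groups
$$H^{p,q}(U):=H^q(\mathcal Z,\Lambda^p)$$
do not depend on the compactification of $U$ used to define $\mathcal Z$. By Theorem B, any plurinodal compactification computes them. We construct one for $\mathbb PL^\circ$ that is adapted to deletion and contraction.

### 4.1. A plurinodal compactification

Let $T=\mathbb G_m^E/\mathbb G_m$ over $R$. The following is a version of the Losev–Manin tower of permutohedral varieties [LM00].

**Lemma 4.1.** *Let $\Gamma\subseteq K^\times$ be a finite set containing $1$ and stable under inversion. Then $T_K$ has a $T$-equivariant plurinodal compactification $\mathcal T$ on which every function $\gamma x_i/x_j$, with $\gamma\in\Gamma$, extends to a morphism to $\mathbb P^1_R$.*

*Proof.* For $n=0$ take $\operatorname{Spec}R$. For $n>0$, let $\mathcal T'$ be given by induction for $E\setminus n$ and the set $\Gamma\cdot\Gamma$. Let $\mathcal T$ be the closure of $T_K$ in $\mathcal T'\times\prod_m\mathbb P^1_R$, embedded by the functions $x_n/m$. Here $m$ runs over the monomials $\gamma x_j$ with $\gamma\in\Gamma$ and $j<n$.

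Locally on $\mathcal T'$, these monomials can be ordered as $m_1,\dots,m_N$ so that each $m_{k+1}/m_k$ is regular. Over such an open set, $\mathcal T$ is covered by the charts with coordinates
$$m_1/x_n;\qquad (x_n/m_k,\ m_{k+1}/x_n)\quad(1\le k<N);\qquad x_n/m_N.$$
The middle charts are the nodes $xy=m_{k+1}/m_k$. The two outer charts are affine lines whose zero sections belong to the boundary. By §2.3, $\mathcal T$ is plurinodal. $\square$

Assume $n>0$. Write the boundary of $\mathcal T$ as $\mathcal D=\mathcal D'\cup\mathcal H$. Here $\mathcal H\simeq\mathcal T'$ is the section $x_n/m_N=0$, and $\mathcal D'$ is the union of the opposite section and the preimage of the boundary of $\mathcal T'$. Then
$$\mathcal T\setminus\mathcal D'=\{x_0\cdots x_{n-1}\ne0\}\subseteq\mathbb P^n_K.$$
The charts show that $(\mathcal T,\mathcal D')$ and $(\mathcal H,\mathcal H\cap\mathcal D')$ are also plurinodal.

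Put $U=\mathbb PL^\circ$, $U'=\mathbb PL\cap\{x_0\cdots x_{n-1}\ne0\}$ and $U''=U'\cap\{x_n=0\}$. The next construction follows the description of the wonderful variety by a tautological bundle [BEST23, Theorem 7.10]; see also [HKT06, §2].

**Proposition 4.2.** *There is a long exact sequence*
$$\cdots\to H^{p,q}(U')\to H^{p,q}(U)\to H^{p-1,q}(U'')\to H^{p,q+1}(U')\to\cdots,$$
*whose maps for $q=0$ are restriction and the residue along $U''$.*

*Proof.* Let $r=\dim L$, and let $p_I$ be the nonzero Plücker coordinates of $L$. Apply Lemma 4.1 to the set $\Gamma$ of their ratios. The map
$$\phi\colon T_K\to\operatorname{Gr}(r,E),\qquad x\mapsto x^{-1}L,$$
has Plücker coordinates $\phi_I=p_I\prod_{i\in I}x_i^{-1}$.

At a point of $\mathcal T$, choose $I$ with $\phi_I$ minimal for divisibility. If $I'$ differs from $I$ by one exchange, then $\phi_{I'}/\phi_I$ or its inverse is regular, by the choice of $\mathcal T$. Minimality forces $\phi_{I'}/\phi_I$ to be regular. Up to sign, these ratios are the nonzero coordinates of $\phi$ in the standard affine chart indexed by $I$. So $\phi$ extends equivariantly to $\mathcal T$.

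Let $\mathcal S\subseteq\mathcal O_{\mathcal T}^E$ be the pullback of the tautological subbundle. Let $W\subseteq\mathcal T$ be the closed subscheme where $(1,\dots,1)\in\mathcal S$. Then $W\cap T_K=U$. The map $(s,w)\mapsto(sw,[s^{-1}])$ identifies $T\times W$ with the open subset of $\mathbb P(\mathcal S)$ where all coordinates are invertible. Hence the action map $T\times W\to\mathcal T$ is smooth.

Let $D,D',H$ be the restrictions of $\mathcal D,\mathcal D',\mathcal H$ to $W$. The latter are $T$-invariant. By (P3), applied to $W\leftarrow T\times W\to\mathcal T$, the pairs
$$(W,D),\qquad(W,D'),\qquad(H,H\cap D')$$
are plurinodal. In particular $W$ is the schematic closure of $U$, so their interiors are $U$, $U'$ and $U''$.

The residue along $U''$ gives an exact sequence
$$0\to\Omega^p_W(\log D')\to\Omega^p_W(\log D)\to\Omega^{p-1}_H(\log (H\cap D'))\to0.$$
Indeed, by (3.3) this assertion, taken for all $p$, is local in the smooth topology. We may therefore check it on $\mathcal T$. There it is clear from the bases of logarithmic forms, since near $\mathcal H$ the scheme $\mathcal T$ is locally $\mathcal T'\times\mathbb A^1$. Take cohomology and apply Theorem B. $\square$

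### 4.2. Deletion and contraction

Recall that $\mathrm{OS}^\bullet(L)$ is the quotient of $\bigwedge^\bullet\mathbb Z^E$ by the ideal generated by the Koszul boundaries $\partial\mathbf e_S$ of dependent sets $S$. Its subalgebra $\overline{\mathrm{OS}}{}^\bullet(L)$ is generated by the differences $\mathbf e_i-\mathbf e_j$. The forms $d\log x_i$ satisfy these relations over every field [OT92, §3.5]. Thus $\nu$ defines a homomorphism of algebras
$$\nu\colon\overline{\mathrm{OS}}{}^\bullet(L)\otimes R\to H^{\bullet,0}(\mathbb PL^\circ).$$

**Theorem 4.3.** *This map is an isomorphism, and $H^{p,q}(\mathbb PL^\circ)=0$ for $q>0$.*

*Proof.* We induct on $n$. If $L=K^E$, use the compactification $\mathbb P^n_R$. Its bundle of logarithmic $1$-forms is free on the forms $d\log(x_i/x_0)$, and the result follows from Theorem B.

Otherwise, renumber so that $n$ is not a coloop. The projection of $L$ onto its deletion $L\setminus n\subseteq K^{E\setminus n}$ is then an isomorphism, so $U'=\mathbb P(L\setminus n)^\circ$. If $x_n$ is proportional on $L$ to another coordinate, then deleting $n$ changes neither the complement nor the algebra, and induction applies.

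In the remaining case, no coordinate vanishes identically on the contraction $L/n=L\cap K^{E\setminus n}$, and $U''=\mathbb P(L/n)^\circ$. There is an exact sequence of free abelian groups
$$0\to\overline{\mathrm{OS}}{}^p(L\setminus n)\to\overline{\mathrm{OS}}{}^p(L)\to\overline{\mathrm{OS}}{}^{p-1}(L/n)\to0.$$
This is [OT92, Theorem 3.65], applied in the affine chart $x_0=1$. The last map sends $\alpha+(\mathbf e_n-\mathbf e_0)\wedge\beta$ to $\beta$, when $\alpha$ and $\beta$ do not involve $\mathbf e_n$. Under $\nu$ it corresponds to the residue.

Tensor this sequence with $R$ and compare it with Proposition 4.2. The inductive hypothesis gives the vanishing for $U$, and the five lemma shows that $\nu$ is an isomorphism. $\square$

*Proof of Theorem A.* The Leray spectral sequence for $\pi\colon\mathcal Z\to X$ gives
$$H^0(X,\Omega^p_X(\log D))=H^{p,0}(\mathbb PL^\circ),\qquad H^1(X,\Omega^p_X(\log D))\hookrightarrow H^{p,1}(\mathbb PL^\circ).$$
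So (i) follows from Theorem 4.3. Statement (ii) follows from Theorem 4.3 and (2.2).

In (iii), the vanishing follows from Theorems B and 4.3. By (i), all global logarithmic forms are closed. Hence the Hodge–de Rham spectral sequence degenerates at $E_1$, and its edge map is an isomorphism of algebras.

Finally, the sheaves $\Omega^p_X(\log D)$ are flat over $R$, and their cohomology is free and concentrated in degree $0$. Their cohomology therefore commutes with arbitrary base change, and the same argument applies afterwards. $\square$

### 4.3. Further consequences and sharpness

The following corollary applies, for instance, to the moduli space $\overline M_{0,m}$ over $\mathbb Z$, treated in [Liu25, §4.3]. Only the generic fibre has to come from an arrangement.

**Corollary 4.4.** *Let $S$ be an integral Noetherian scheme, $g\colon X\to S$ a smooth proper morphism, and $D$ a relative normal crossings divisor. Suppose that the generic fibre of $X\setminus D$ is $\mathbb PL^\circ$. Then $R^qg_*\Omega^p_{X/S}(\log D)=0$ for $q>0$, and $g_*\Omega^p_{X/S}(\log D)$ is locally free of the same rank as $\overline{\mathrm{OS}}{}^p(L)$.*

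*Proof.* Every local ring of $S$ is dominated by a discrete valuation ring of the function field, or is that field. Theorem A(iii) over this ring gives the vanishing on the corresponding fibre. Conclude by cohomology and base change. $\square$

**Remark 4.5 (Toroidal compactifications).** Over a field, the conclusion of Theorem A(iii) also holds for every log smooth compactification. Such a pair has a resolution $\rho\colon X'\to X$ by log blow-ups [Niz06]. Logarithmic forms pull back isomorphically along $\rho$, and $R\rho_*\mathcal O_{X'}=\mathcal O_X$ [Kat94, Theorem 11.3]. The projection formula reduces the claim to the normal crossings pair $X'$.

**Example 4.6 (A quartic surface).** Let $R=K$ be algebraically closed and $L=K^3$, so that $\mathbb PL^\circ=\mathbb G_m^2$. Choose a plane quartic $G(x_0,x_1,x_2)=0$ meeting the coordinate triangle in twelve distinct points. Put
$$X=\{w\,x_0x_1x_2=G\}\subseteq\mathbb P^3.$$
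The only singular point of $X$ is $x_0=x_1=x_2=0$. So $X$ is normal, and $\Omega^0_X(\log D)=\mathcal O_X$. The open subset $x_0x_1x_2\ne0$ is $\mathbb PL^\circ$. Since $X$ is a quartic surface,
$$H^2(X,\Omega^0_X(\log D))=H^2(X,\mathcal O_X)=K.$$
Thus Theorem A(i) does not extend to degree $2$, and the blow-up in Theorem A(ii) cannot be omitted, in any characteristic.
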